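\documentclass[a4paper,10pt]{amsart}

\title{Embedding 3-manifold groups in optimal products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsfonts,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{qu}[lemma]{Question}

\newcommand{\tilM}{\widetilde{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
\DeclareMathOperator{\ecodim}{eco-dim}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak}

\begin{document}

\begin{abstract}
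For every compact $3$-manifold we determine the least number of trees in whose product the fundamental group quasi-isometrically embeds. Three trees are enough unless there is a $\Nil$ or $\Sol$ summand. Two are enough if there is no closed aspherical summand, which answers a question of Hume and Sisto. $\Sol$ needs exactly four.
\end{abstract}
\maketitle

A compact orientable $3$-manifold splits along spheres into prime summands. A prime summand with empty or toral boundary is either geometric or splits further, along tori, into Seifert fibred and hyperbolic pieces; see \cite{AFW15} for this and the other standard facts about $3$-manifolds used below. Our $3$-manifolds are compact, connected and orientable, which costs nothing since one can pass to a double cover. Following \cite{MS13}, we write $\ecodim G$ for the least $n$ such that the group $G$ quasi-isometrically embeds in a product of $n$ metric trees (that is, $\R$-trees). Products carry the $\ell^1$-metric.

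Hume and Sisto \cite{HS13} proved that $\ecodim\pi_1M\le 3$ when $M$ is a graph manifold, a term which here excludes $\Nil$ and $\Sol$ manifolds. They asked whether two trees suffice if $M$ has boundary. In the presence of hyperbolic pieces the best general bound we know of is due to Mackay and Sisto \cite{MS13}: if $M$ has empty or toral boundary and no $\Nil$ summand, then $\ecodim\pi_1M\le 8$. They also left open whether the value for $\Sol$ is $3$ or $4$.

Our results are as follows.

\begin{thm}\label{main}
Let $M$ be a $3$-manifold, with arbitrary boundary.
\begin{enumerate}
\item If no prime summand of $M$ is a closed $\Nil$ or $\Sol$ manifold, then $\pi_1M$ quasi-isometrically embeds in a product of three metric trees.
\item If no prime summand of $M$ is closed and aspherical, then $\pi_1M$ quasi-isometrically embeds in a product of two metric trees.
\end{enumerate}
\end{thm}

\begin{thm}\label{sol}
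$\Sol$ does not quasi-isometrically embed in any product of three metric trees.
\end{thm}

Part (2) covers every graph manifold with boundary and every cusped hyperbolic manifold. Some cases of it follow from earlier work, namely groups quasi-isometric to a right-angled Artin or Coxeter group with bipartite defining graph \cite{DJ99,Rul08}. These include the reflection groups of ideal right-angled polyhedra and, by \cite{BN08}, the graph manifolds in which every piece meets the boundary. Equivariant embeddings of $3$-manifold groups in finite products of quasi-trees are constructed in \cite{HNY25}.

Together the two theorems compute $\ecodim$ for all $3$-manifolds. We write $\asdim$ and $\asdim_{AN}$ for the asymptotic dimension and the asymptotic Assouad--Nagata dimension.

\begin{cor}\label{table}
For a $3$-manifold $M$, the first applicable line below gives
$$\ecodim\pi_1M=\begin{cases}
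\infty&\text{if some prime summand is a closed $\Nil$ manifold,}\\
4&\text{if some prime summand is a closed $\Sol$ manifold,}\\
3&\text{if some prime summand is closed and aspherical,}\\
2&\text{if $\pi_1M$ is not virtually free,}\\
1&\text{if $\pi_1M$ is infinite,}\\
0&\text{otherwise.}
\end{cases}$$
In the last four cases $\ecodim\pi_1M=\asdim_{AN}\pi_1M=\asdim\pi_1M$.
\end{cor}

\begin{proof}
Free factors are undistorted. Conversely, if two finitely generated groups quasi-isometrically embed in products of $n\ge1$ trees then so does their free product \cite[Section 5]{MS13}. The first line is in \cite{MS13}, where it is deduced from \cite{Pau01}. The group $\Sol$ quasi-isometrically embeds in $\matH^2\times\matH^2$ \cite[Section 9]{Cor08}, and $\matH^n$ in a product of $n$ trees \cite{BS05}. With Theorems \ref{main} and \ref{sol} this gives the second line.

In the remaining cases the upper bounds come from Theorem \ref{main} or are obvious. One always has $\asdim\le\asdim_{AN}\le\ecodim$ \cite{LS05}. Finally, $\asdim$ is at least $3$ for the group of a closed aspherical $3$-manifold \cite{Dra09}, at least $2$ for a finitely presented group that is not virtually free \cite{FW07}, and at least $1$ for an infinite finitely generated group.
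\end{proof}

For closed manifolds the value of $\asdim_{AN}$ can also be extracted from \cite{KL98} and \cite{JL22}; see also \cite{PS26}.

The trees we construct are not locally finite. Binary trees are known to suffice for hyperbolic groups \cite{BDS07} and for right-angled Artin groups \cite{Rul08}, and, with more factors, for groups hyperbolic relative to virtually abelian subgroups \cite{Nai24}. We do not answer the following.

\begin{qu}
Does Theorem \ref{main} hold with binary trees\textup{?}
\end{qu}

To prove Theorem \ref{main} we glue trees along lines, as in \cite{HS13}. What makes this possible for hyperbolic pieces is the next proposition, whose proof occupies most of the paper.

Let $X=\matH^3\setminus\bigcup_pB_p$ be the universal cover of a finite volume hyperbolic $3$-manifold with its cusps cut off, and let $d_X$ be its path metric. We take the open horoballs $B_p$ to be at pairwise distance at least $\log 100$, and set $E_p=\partial B_p$. One cusp is singled out and called the \emph{exit}.

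\begin{prop}\label{cusp}
Suppose that each Euclidean plane $E_p$ is given affine coordinates $(u_p^1,u_p^2):E_p\to\R^2$, bi-Lipschitz with a constant independent of $p$. Then there are metric trees $T_1,T_2$, a quasi-isometric embedding $(f_1,f_2):X\to T_1\times T_2$, isometric embeddings $\lambda_p^i:\R\to T_i$ and a constant $C$ such that, for $i=1,2$:
\begin{enumerate}
\item $d\big(f_i(x),\lambda^i_p(u_p^i(x))\big)\le C$ for all $p$ and all $x\in E_p$;
\item if $p\ne p'$ and neither $B_p$ nor $B_{p'}$ covers the exit, then the lines $\lambda_p^i(\R)$ and $\lambda_{p'}^i(\R)$ are at distance at least $1/2$.
\end{enumerate}
\end{prop}

\subsection*{Proof of Theorem \ref{main}}
We assume Proposition \ref{cusp} for now. By the fact about free products quoted above, we may take $M$ to be prime. Suppose that $M$ is closed and geometric. Then either $\pi_1M$ is virtually cyclic, or it is quasi-isometric to $\R^3$, $\matH^2\times\R$ or $\matH^3$ and \cite{BS05} applies. Closed non-geometric graph manifolds embed in three trees by \cite[Theorem 1]{HS13}.

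Suppose that $\partial M\neq\emptyset$. Cutting along discs and using free products again, we reduce to the case where $M$ is irreducible, is not a ball, and has incompressible boundary. Choose an essential annulus $A\subset\partial M$ and double $M$ along the closure of $\partial M\setminus A$. That surface is incompressible, so the double is irreducible, and its boundary is one torus. The double retracts onto $M$, so $\pi_1M$ is undistorted in its fundamental group. Hence we may assume that $\partial M$ consists of tori. If $M$ is then Seifert fibred, $\pi_1M$ is virtually the product of a free group and $\Z$, and we are done.

In the cases that remain, $M$ has boundary or a hyperbolic piece, and it has a finite cover with the following structure \cite[Section 2]{KL98}. Every piece is either hyperbolic or a product $\Sigma\times S^1$, with $\Sigma$ orientable and $\chi(\Sigma)<0$, and the fibres of adjacent Seifert pieces are not homotopic in the torus between them. We replace $M$ by this cover. Pulling back a finite cover of the dual graph, we also arrange that the dual graph is bipartite and has no multiple edges.

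Hyperbolic pieces are modelled on spaces $X$ as above, each $\Sigma$ has a hyperbolic metric with geodesic boundary, and we take the gluing maps to be affine. Let $T_0$ be the Bass--Serre tree, so that $\tilM$ is a union of copies $X_v$ of universal covers of pieces, indexed by the vertices of $T_0$. Boundary components of the $X_v$ are called \emph{flats}. For any Riemannian metric on $M$, the path metrics of the $X_v$ are uniformly bi-Lipschitz to the model ones.

\step{Step 1. Coordinates on the flats.}
List the pieces as $M_0,\dots,M_N$, so that each piece other than $M_0$ is adjacent to an earlier one. We require $M_0$ to meet $\partial M$ if $\partial M\ne\emptyset$, and to be hyperbolic otherwise. For $a\ge1$, the \emph{exit} of $M_a$ is the torus it shares with its earliest neighbour. The exit of $M_0$ is one of its boundary tori, chosen in $\partial M$ if $\partial M\ne\emptyset$.

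Colour the pieces $1$ and $2$ so that neighbours differ, and give $M_a$ the weight $\beta^a$, where $\beta>0$ is small. Behind each component of $\partial M$ imagine a further piece of the opposite colour. It has weight $\beta^{-1}$ at the exit of $M_0$ and weight $\beta^{N+1}$ elsewhere.

Each boundary torus $\tau$ of a piece now has a side of each colour $i$, with a weight $\omega^i$. Choose independent primitive classes $e^1,e^2\in H_1(\tau;\Z)$, not depending on $\beta$, such that $e^i$ is the fibre whenever the side of colour $i$ is a Seifert piece. Define linear functionals $u^1,u^2$ on $H_1(\tau;\R)$ by
$$u^i(e^i)=\omega^i,\qquad u^i(e^{3-i})=0.$$
They give affine coordinates $(u_E^1,u_E^2):E\to\R^2$ on each flat $E$ over $\tau$, up to a translation which we fix arbitrarily.

Let $\Sigma\times S^1$ be a Seifert piece of colour $i$, and let $b$ be a component of $\partial\Sigma$, lying in $\tau$. Put $L(b)=|u^{3-i}(b)|$. This equals $\omega^{3-i}/\Delta$, where $\Delta$ is the absolute intersection number of $e^1$ and $e^2$. The weight behind the exit is at least $1/\beta$ times the weight behind any other boundary torus of the piece. So we can fix $\beta$ such that, in every Seifert piece, the value of $L$ at the exit exceeds the sum of its other values.

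\step{Step 2. The trees.}
We claim that there are $K,\delta_0>0$ and, for each $v$, a $(K,K)$-quasi-isometric embedding $(f_v^1,f_v^2):X_v\to T_v^1\times T_v^2$ into a product of trees, with the following properties.
\begin{itemize}
\item[(A)] For each flat $E\subset X_v$ and each $i$ there is an isometric embedding $\lambda^i_{v,E}:\R\to T_v^i$ with $d\big(f_v^i(x),\lambda_{v,E}^i(u_E^i(x))\big)\le K$ for $x\in E$.
\item[(B)] If $E\neq E'$ are flats of $X_v$ not lying over its exit, then for some $i$ the images of $\lambda^i_{v,E}$ and $\lambda^i_{v,E'}$ are at distance at least $\delta_0$.
\end{itemize}
There are finitely many pieces, so it is enough to treat one $X_v$ at a time. For hyperbolic pieces the claim is Proposition \ref{cusp}.

Consider a Seifert piece $\Sigma\times S^1$ of colour $i$ and weight $\omega$, where $S^1=\R/\Z$ and $\Sigma$ has genus $g$ and $m+1$ boundary curves. The surface $\Sigma$ is a thickening of a graph $\Theta$ consisting of a central vertex, $2g$ loops at this vertex, and $m$ edges from this vertex each ending in a circle. The $m$ curves other than the exit run once around the $m$ circles. The exit curve runs once around each circle and twice along every other edge, and it does not backtrack since $2g+m\ge2$. By Step 1 we can give the edges positive lengths so that the loop traced by each boundary curve $b$ has length $L(b)$.

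Let $T_v^{3-i}=\widetilde\Theta$, and let $r:\widetilde\Sigma\to\widetilde\Theta$ lift a homotopy equivalence that has constant speed on each boundary curve. Then $f_v^{3-i}(z,t)=r(z)$ satisfies (A). Lines not coming from the exit are distinct components of the preimage of the $m$ disjoint circles, which gives (B).

Let $T_v^i=\R$. Choose a $1$-form $\xi$ on $\Sigma$ which on each boundary curve $b$ is a constant multiple of arc length, with $\int_b\xi=u^i(b)$. As in \cite{BG88}, fix $o\in\widetilde\Sigma$ and let $\psi(z)$ be the integral of $\xi$ along the geodesic $[o,z]$. Hyperbolic triangles have area at most $\pi$, so by Stokes' theorem $\psi(z')-\psi(z)-\int_{[z,z']}\xi$ is uniformly bounded. Thus $\psi$ is coarsely Lipschitz, and on each flat $E$ the function $f_v^i(z,t)=\omega t+\psi(z)$ differs from $u_E^i$ by a constant plus a uniformly bounded error. This gives (A). The map $(z,t)\mapsto(r(z),\omega t+\psi(z))$ is a quasi-isometry, so the claim is proved.

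For $i=1,2$, form $T_i$ from $\bigsqcup_vT_v^i$ by identifying $\lambda^i_{v,E}(t)$ with $\lambda^i_{w,E}(t)$ whenever $E=X_v\cap X_w$ is a flat. We are gluing trees along lines in the pattern of the tree $T_0$. So $T_i$ is a metric tree in which each $T_v^i$ is convex.

\step{Step 3. The embedding.}
For $x\in\tilM$ choose $v$ with $x\in X_v$, and set $f_0(x)=v$ and $f_i(x)=f_v^i(x)$ for $i=1,2$. By (A), a different choice moves $f_i(x)$ by at most $2K$. As $M$ is compact, any two sufficiently close points of $\tilM$ are joined by at most two paths of bounded length, each lying in a single $X_v$. Hence $f_0,f_1,f_2$ are coarsely Lipschitz.

Given $x,y$, let $v_0,\dots,v_n$ be the geodesic in $T_0$ from $f_0(x)$ to $f_0(y)$, let $E_j=X_{v_{j-1}}\cap X_{v_j}$, and let $D=\sum_{i=1,2}d(f_i(x),f_i(y))$. The geodesic from $a_0^i=f_i(x)$ to $a^i_{n+1}=f_i(y)$ in $T_i$ passes in order through points $a^i_j=\lambda^i_{v_j,E_j}(t_j^i)$, for $1\le j\le n$. So $D=\sum_{j=0}^nD_j$, where $D_j=\sum_id(a_j^i,a_{j+1}^i)$.

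Let $z_j\in E_j$ have coordinates $(t_j^1,t_j^2)$, and put $z_0=x$ and $z_{n+1}=y$. By (A), the distance from $z_j$ to $z_{j+1}$ in $X_{v_j}$ is at most $K(D_j+5K)$. Therefore
\begin{equation}\label{glue}
d(x,y)\le KD+5K^2(n+1).
\end{equation}
Since $n=d(f_0(x),f_0(y))$, the map $(f_0,f_1,f_2)$ is a quasi-isometric embedding.

Now let $\partial M\ne\emptyset$. Call $j\in\{1,\dots,n-1\}$ \emph{good} if neither $E_j$ nor $E_{j+1}$ lies over the exit of $X_{v_j}$. By (B) there are at most $D/\delta_0$ good indices. Suppose that $j$ is not good, say because $E_{j+1}$ lies over the exit of $X_{v_j}$. Every exit leads to an earlier piece or lies in $\partial M$. So $X_{v_{j+1}}$ covers an earlier piece than $X_{v_j}$ does, and $E_{j+1}$ does not lie over its exit. Thus either $j+1=n$, or $j+1$ is good, or the same argument applies to $j+1$. This can happen at most $N$ times, and the case of $E_j$ is symmetric.

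Every index is therefore within $N$ of $0$, of $n$, or of a good index, so $n+1\le(2N+1)(D/\delta_0+2)$. By \eqref{glue}, the map $(f_1,f_2)$ is already a quasi-isometric embedding. \qed

\subsection*{Proof of Proposition \ref{cusp}}
The embeddings of hyperbolic spaces in \cite{BS05,Buy05} use one tree for each colour in a sequence of ever finer coloured covers of the boundary. The plane needs three colours. We manage with two by using checkerboards whose corners, which are left uncovered, are parabolic points. Lemma \ref{chain} is a version of the usual device, found in \cite{Buy05,LS05}, of absorbing small sets into larger ones.

We work in the upper half-space $\C\times(0,\infty)$, with $B_\infty=\{h>1\}$ covering the exit. For $p\ne\infty$ let $s_p$ be the Euclidean diameter of $B_p$. The separation of the horoballs says that $s_p\le1/100$ and $|p-q|^2\ge100s_ps_q$ for $p\neq q$. Put
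$$\rho_p(z)=\frac{|z-p|^2}{s_p},\qquad W_p(z,h)=\frac{s_p(z-p)}{|z-p|^2+h^2},$$
and $\rho_\infty=1$, $W_\infty(z,h)=z$. The map $W_p$ is the horizontal part of an isometry taking $B_p$ to $B_\infty$. So it identifies $E_p$ isometrically with $\C$, and the point of $E_p$ nearest to $x$ has coordinate $W_p(x)$.

Write $\Lip$ for the pointwise Lipschitz constant in the \emph{Euclidean} metric. Then
\begin{equation}\label{W}
\Lip W_p\le1/\rho_p(z)\ \text{ on }\matH^3,\qquad \Lip W_p\le 1/h\ \text{ on }X,\qquad h\ge\rho_p(z)\ \text{ on }E_p.
\end{equation}
After subtracting constants we have $u_p^i=\ell_p^i\circ W_p$, where the $\ell^i_p:\C\to\R$ are real linear and $|w|/\mu\le\max_i|\ell_p^i(w)|\le\mu|w|$ for a fixed $\mu\ge1$. By cocompactness, points of $X$ at bounded hyperbolic distance are at bounded $d_X$-distance.

Set $\kappa=10^{-3}$. We will choose constants $\delta$ and $\varepsilon$, then a small $\eta\le1/100$, then a large $c$. The letter $C$ stands for constants which may depend on all of these and on $X$ and $\mu$, but on nothing else.

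\step{Step 1. The scales.}
We define functions $H_k:\C\to[0,1]$, whose graphs pass below the large horoballs and above the small ones. Let $H_0=1$. Given $H_k$, let $P_k$ be the set of finite parabolic points $p\notin P_0\cup\dots\cup P_{k-1}$ with $100s_p>\eta H_k(p)$, and let
$$H_{k+1}=\min\Big\{\eta H_k,\ \inf_{p\in P_k}\rho_p\Big\}.$$
As $H_k\le\eta^k$, each finite parabolic point lies in exactly one $P_k$.

\begin{lemma}\label{scales}
For every $k$ the following hold.
\begin{itemize}
\item[(a)] $H_k$ is $22$-Lipschitz, and so is $\min\{\eta H_k,\rho_p\}$ for each $p\in P_k$.
\item[(b)] $100s_p\le H_k(p)$ for all $p\in P_k\cup P_{k+1}\cup\cdots$.
\item[(c)] $(z,H_k(z))\in X$ whenever $H_k(z)>0$.
\item[(d)] $|p-q|\ge\sqrt\eta\,s_p$ for distinct $p,q\in P_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Assume inductively that $H_k$ is $22$-Lipschitz. Where $\rho_p(z)<\eta H_k(z)$, the ratio $t=|z-p|/s_p$ satisfies $t^2<100+22\eta t$. So $|\nabla\rho_p|=2t<22$ there. This proves the second assertion, and an infimum of $22$-Lipschitz functions is $22$-Lipschitz.

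(b) This is clear for $k=0$. If $p$ lies in none of $P_0,\dots,P_k$, then $100s_p\le\eta H_k(p)$, and $100s_p\le\rho_q(p)$ for all $q\in P_k$. So $100s_p\le H_{k+1}(p)$.

(c) If $p=\infty$, or $p\in P_j$ with $j<k$, then $H_k\le\rho_p$ and the graph misses $B_p$. For the other $p$, (a) and (b) give $H_k>s_p$ on the disc $D(p,s_p)$.

(d) If $|p-q|\le s_p$ then $H_k(q)\ge78s_p$. So $100s_q>78\eta s_p$, and $|p-q|^2\ge100s_ps_q\ge\eta s_p^2$.
\end{proof}

\step{Step 2. The checkerboards.}
Call a finite parabolic point $q$ an \emph{exit point} if $B_q$ covers the exit. We first note:
\begin{itemize}
\item[$(*)$] For each $\alpha>0$ there is $\alpha'>0$ such that every $(z,h)\in X$ admits an exit point $q$ with $|q-z|<\alpha h$ and $s_q>\alpha'h$.
\end{itemize}
Otherwise take counterexamples $x_n$ for $\alpha'=1/n$, and similarities $\sigma_n$ with $\sigma_n(x_n)=(0,1)$. By cocompactness there are deck transformations $\gamma_n$ such that $\sigma_n\gamma_n$ subconverges to an isometry $\sigma$. Exit points are dense in the sphere, so one of them, $q$, has $|\sigma(q)|<\alpha$. Along the subsequence the horoballs $\sigma_n\gamma_n(B_q)$ converge to $\sigma(B_q)$, which contradicts the choice of $x_n$.

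\begin{lemma}\label{grid}
There are $\delta,\varepsilon>0$, independent of $\eta$ and $k$, with the following property. The open set $\Omega_k=\{H_k>0\}$ contains relatively closed sets $A_k^1,A_k^2$ and a locally finite set $Q_k$ of exit points such that:
\begin{itemize}
\item[(a)] each component $V$ of $\Omega_k\setminus A_k^i$ has $\diam V\le\kappa\inf_VH_k$;
\item[(b)] for $q\in Q_k$ we have $s_q\ge\varepsilon H_k(q)$ and $A_k^i\cap D(q,\delta H_k(q))\subset q+\ker\ell_q^i$;
\item[(c)] $\max_i\dist(z,A_k^i)\ge\delta\min\{H_k(z),\dist(z,Q_k)\}$ for all $z\in\Omega_k$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $k$, and use only that $H\le 1$ and Lemma \ref{scales}(a) and (c). Tile $\Omega$ by the maximal closed dyadic squares $S$ of side at most $10^{-4}\min_SH$. By maximality and the Lipschitz bound, the side of $S$ lies between $10^{-4}H(z)/3$ and $10^{-4}H(z)$ for every $z\in S$. So squares that touch have sides in ratio at most $2$. An \emph{edge} is an intersection of two squares which is a non-degenerate segment, and a \emph{vertex} is an endpoint of an edge.

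Let $\hat A^1$ be the union of the edges. Let $\hat A^2$ be the union of the concentric solid squares $\frac34S$ and, for each edge, the perpendicular segment through its midpoint joining the two adjacent shrunken squares. The components of $\Omega\setminus\hat A^1$ are the open squares. Each component of $\Omega\setminus\hat A^2$ lies in the union of the squares around one vertex.

The two sets meet exactly in the set $\hat Q$ of midpoints of edges. For an edge $e$ with midpoint $a$ let $D_a=D(a,|e|/16)$. These discs are disjoint, and $\hat A^1,\hat A^2$ meet $D_a$ in two perpendicular diameters. Up to similarity there are finitely many configurations of a square and its neighbours, so (c) holds for $\hat A^1,\hat A^2,\hat Q$ with a universal constant.

Apply $(*)$ at $(a,H(a))\in X$. This gives an exit point $q$ in the disc $\frac12D_a$ with $s_q\ge\varepsilon H(q)$, for a uniform $\varepsilon$. The angle between $\ker\ell_q^1$ and $\ker\ell_q^2$ is bounded below in terms of $\mu$. So there is an orientation-preserving affine map which sends $a$ to $q$ and the two diameters into the lines $q+\ker\ell^1_q$ and $q+\ker\ell_q^2$, and whose linear part lies in a fixed compact subset of $GL_2(\R)$. Its restriction to a small disc about $a$ extends to a diffeomorphism of $D_a$ which is the identity near $\partial D_a$. By compactness of the set of rescaled data, the relative size of the small disc and the bi-Lipschitz constant can be taken uniform.

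These maps combine into a uniformly bi-Lipschitz homeomorphism of $\Omega$ which moves each $z$ by at most $10^{-4}H(z)/8$. The images of $\hat A^1,\hat A^2,\hat Q$ satisfy (a), (b) and (c).
\end{proof}

Fix $\eta\le 1/100$ with $\eta<100\varepsilon$, $\eta\le\delta/200$ and $\eta\le\varepsilon\delta^2/8$. Since $H_k$ vanishes on $P_0\cup\dots\cup P_{k-1}$, Lemma \ref{grid}(b) gives $Q_k\subset P_k$. The function
$$G_k=\min\Big\{\eta H_k,\ \inf_{q\in Q_k}\rho_q\Big\}$$
is $22$-Lipschitz and satisfies $H_{k+1}\le G_k\le\eta H_k$. Moreover
\begin{equation}\label{cover}
\max_i\dist(z,A_k^i)\ge2G_k(z)\qquad\text{for all }z\in\Omega_k.
\end{equation}
If $\dist(z,Q_k)\ge H_k(z)/100$, this follows at once from Lemma \ref{grid}(c). Otherwise a nearest $q\in Q_k$ has $s_q\ge\varepsilon H_k(z)/2$. Then $G_k(z)\le\sqrt{\eta H_k(z)\rho_q(z)}\le\sqrt{2\eta/\varepsilon}\,|z-q|\le\delta|z-q|/2$, and Lemma \ref{grid}(c) applies again.

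\step{Step 3. Chains of cells are small.}
Put $F_{2k}=H_k$ and $F_{2k+1}=G_k$, so that $F_{j+1}\le F_j$ and $F_{j+2}\le\eta F_j$. The \emph{level} $j(p)$ is $2k$ for $p\in Q_k$, is $2k+1$ for $p\in P_k\setminus Q_k$, and is $-1$ for $p=\infty$. In every case
\begin{equation}\label{level}
F_{j(p)+1}\le\rho_p.
\end{equation}
For finite $p$ let $O_p=D(p,s_p/c)$ and $R_p=\{x\in\matH^3:|W_p(x)|>c\}$. Then $R_p$ lies in the Euclidean half-ball of radius $s_p/c$ about $p$.

Let $p\in P_k$. Lemma \ref{scales}(b) and the bound $\rho_q(p)\ge100s_p$ for $q\ne p$ show that $F_{j(p)}(p)$ and $\eta H_k(p)$ are at least $100\eta s_p$. By Lemma \ref{scales}(d), $\max\{s_p,s_q\}\le|p-q|/\sqrt\eta$ for every other $q\in P_k$. So for large $c$ we have $\dist(O_p,O_q)\ge\sqrt\eta\,s_p/2$ for such $q$, and on $O_p$
\begin{equation}\label{O}
\min\{F_{j(p)},\eta H_k\}\ge50\eta s_p,\qquad \rho_q\ge50s_p,\qquad H_{k+1}=\rho_p\le s_p/c^2.
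\end{equation}

From now on fix a colour $i$, which we often omit from the notation. Define families of open sets, called \emph{cells}, by
\begin{align*}
\cU_{2k}&=\big\{\{z\in V:\dist(z,A_k^i)>G_k(z)\}\ :\ V\text{ a component of }\Omega_k\setminus A^i_k\big\},\\
\cU_{2k+1}&=\{O_p: p\in P_k\setminus Q_k\}.
\end{align*}
For large $c$, distinct $U,U'\in\cU_j$ are disjoint, and for all $z\in U$ and $z'\in U'$
\begin{equation}\label{cells}
\diam U\le\kappa F_j(z),\qquad F_{j+1}(z)\le F_j(z)/10,\qquad |z-z'|\ge F_{j+1}(z).
\end{equation}
For odd $j$ this follows from the previous paragraph. For even $j$ it follows from Lemma \ref{grid}(a), which also shows that $\partial V\subset\Omega_k$, so that the segment $[z,z']$ meets $A_k^i$.

\begin{lemma}\label{chain}
Let $Y$ be the union of a finite subfamily of $\cU_j\cup\cU_{j+1}\cup\cdots$ whose intersection graph is connected. Then $\diam Y\le2\kappa F_j(z)$ for all $z\in Y$.
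\end{lemma}

\begin{proof}
We use downward induction on $j$, starting above the largest level that occurs. Group the cells of level greater than $j$ into maximal connected subfamilies, with unions $Y_a$. By induction $\diam Y_a\le2\kappa F_{j+1}(z)$ for $z\in Y_a$. If no cell of level $j$ occurs, we are done.

Otherwise, no $Y_a$ meets two cells of level $j$, by \eqref{cells}. So exactly one such cell $U$ occurs, and every $Y_a$ meets it. Let $m=\inf_UF_j$. Then $\diam U\le\kappa m$, so $F_j\le1.1m$ on $U$, and $\diam Y_a\le0.22\kappa m$ by \eqref{cells}. Hence $\diam Y\le1.5\kappa m$, while $F_j\ge0.9m$ on $Y$.
\end{proof}

\step{Step 4. The trees.}
Let $\theta(t)=\min\{1,\max\{0,t\}\}$. Define functions on $\matH^3$ by
$$a_k(z,h)=\theta\Big(\frac{\dist(z,A_k^i)}{G_k(z)}-1\Big)\,\theta\Big(2-\frac h{G_k(z)}\Big),$$
with $a_k=0$ where $G_k(z)=0$, and, for finite $p$,
$$b_p=\theta(|W_p|-3c),\qquad t_p=\max\{0,\ |\ell_p^i\circ W_p|-3\mu c\}.$$
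Both $b_p$ and $t_p$ vanish where $|W_p|\le3c$. Set
$$g_{-1}=|\ell_\infty^i\circ W_\infty|,\qquad g_{2k}=a_k+\sum_{q\in Q_k}t_q,\qquad g_{2k+1}=\sum_{p\in P_k\setminus Q_k}(b_p+t_p).$$
In each of the two sums the terms have disjoint supports, and these form a locally finite family in $\matH^3$.

For large $c$ we claim that
\begin{equation}\label{supp}
j\ge0,\ g_j(z,h)>0\quad\Longrightarrow\quad h<F_j(z)\text{ and $z$ lies in a cell of }\cU_j.
\end{equation}
In view of \eqref{O}, the only point to check is that $\dist(z,A_k^i)>G_k(z)$ when $t_q(z,h)>0$ and $q\in Q_k$. In that case $z\in O_q$ and $|\ell_q^i(z-q)|>3\mu c\rho_q(z)$. So $z$ is at distance more than $\rho_q(z)\ge G_k(z)$ from the line $q+\ker\ell_q^i$. By Lemma \ref{grid}(b), the part of $A_k^i$ off this line is at distance at least $100\delta s_q-s_q/c>\rho_q(z)$ from $z$. This proves \eqref{supp}.

We have $\Lip a_k\le90/G_k(z)$, and $a_k$ is locally zero where $h>2G_k(z)$. With \eqref{W} and \eqref{level} this gives a constant $C_1$, depending only on $\mu$, such that for $j\geq-1$
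$$\Lip g_j\le C_1/F_{j+1}(z)\ \text{ on }\matH^3,\qquad\Lip g_j\le C_1/h\ \text{ on }X.$$
Let $\phi=\phi^i=\sum_{j\ge-1}g_j$, a locally finite sum by \eqref{supp}. We write $\phi_{<j}$, $\phi_{\ge j}$ and so on for its partial sums. Summing geometric series gives
\begin{equation}\label{lip}
\Lip\phi_{<j}\le4C_1/F_j(z).
\end{equation}
At a point $(z,h)\in X$, the terms with $F_{j+1}(z)\ge h$ contribute at most $4C_1/h$ to $\Lip\phi$. The terms with $j\ge0$ and $F_j(z)<h$ vanish nearby, and at most one term is left over. So $\Lip\phi\le5C_1/h$ on $X$, and $\phi$ is Lipschitz for $d_X$.

We now take the tree of components of superlevel sets of $\phi$, a standard construction. For $x,y\in X$ let
$$m(x,y)=\sup_\gamma\min_\gamma\phi,\qquad D_i(x,y)=\phi(x)+\phi(y)-2m(x,y),$$
where $\gamma$ ranges over paths in $X$ from $x$ to $y$. We have $m(x,y)\le m(x,x)=\phi(x)$ and $m(x,y)\ge\min\{m(x,w),m(w,y)\}$. Hence $D_i$ is a pseudo-metric satisfying the four-point condition. Also $D_i\le Cd_X$, because $\phi$ is Lipschitz. The metric quotient $T_i$ of $(X,D_i)$ is thus connected and $0$-hyperbolic, so it is a metric tree \cite[Chapter 2]{Chi01}. Let $f_i:X\to T_i$ be the quotient map, which is Lipschitz.

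All lower bounds on $D_i$ come from the next lemma. For $j\ge0$, a \emph{$j$-box} is a set of the form
$$\{(z,h):|z-\zeta|\le2\kappa F_j(\zeta),\ 0<h\le2F_j(\zeta)\},\qquad\text{where }F_j(\zeta)>0.$$

\begin{lemma}\label{escape}
\begin{itemize}
\item[(a)] On a $j$-box, $\phi_{<j}$ varies by at most $C$, and $W_p$ varies by at most $6$ whenever $j(p)<j$.
\item[(b)] Let $\gamma$ be a path in $X$ not contained in any $j$-box, and let $x\in\gamma$. Then there is $x'\in\gamma$ with $\phi_{\ge j}(x')=0$, such that either $x'=x$ or $x$ and $x'$ lie in a common $j$-box.
\end{itemize}
\end{lemma}

\begin{proof}
A box is convex and has Euclidean diameter at most $3F_j(\zeta)$. On it, $F_j(z)$ is within a factor $2$ of $F_j(\zeta)$. So (a) follows from \eqref{lip}, \eqref{W} and \eqref{level}.

For (b), suppose that $\phi_{\ge j}(x)>0$, and take the maximal subarc through $x$ on which $\phi_{\ge j}>0$. By \eqref{supp}, its projection to $\C$ is a connected subset of the union of the cells of level at least $j$. Cells are open, so any two points of the projection lie in a set $Y$ as in Lemma \ref{chain}. By that lemma and \eqref{supp}, the subarc lies in the $j$-box whose centre $\zeta$ is the projection of $x$. Therefore it is not all of $\gamma$, and it has an endpoint $x'$ at which $\phi_{\ge j}$ vanishes. Boxes are closed in $\matH^3$, so $x'$ lies in the same box.
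\end{proof}

Since $D_i(x,y)\ge\phi(x)-m(x,y)$, the lemma gives
\begin{equation}\label{gain}
D_i(x,y)\ge\phi^i_{\ge j}(x)-C\qquad\text{if $x,y\in X$ lie in no common $j$-box.}
\end{equation}

\step{Step 5. Horospheres map to lines.}
Fix $p$ and put $j=j(p)$. If $p$ is finite, then by \eqref{O} and \eqref{lip} the function $\phi_{<j}$ varies on $R_p$ by at most $(2s_p/c)\cdot4C_1/(50\eta s_p)$. Our last requirement on $c$ is that this be at most $1/2$ and that $c>6$. On $R_p$ we also have $0\le g_j-t_p\le1$. So there is a number $\alpha_p$ with
\begin{equation}\label{R}
\big|\,\phi_{\le j}-\alpha_p-|\ell_p^i\circ W_p|\,\big|\le C\qquad\text{on }R_p.
\end{equation}
For $p=\infty$ this holds with $R_\infty=\matH^3$ and $\alpha_\infty=0$.

\begin{lemma}\label{flat}
For $x,y\in X$, let $a=\ell_p^i(W_p(x))$ and $b=\ell_p^i(W_p(y))$. Then $D_i(x,y)\ge|a-b|-C$. If $x,y\in E_p$, then also $D_i(x,y)\le|a-b|+C$.
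\end{lemma}

\begin{proof}
By \eqref{W}, \eqref{level} and \eqref{supp}, $\phi_{>j}$ vanishes on $E_p$. The set $E_p\setminus R_p$ is empty or a disc of radius $c$, and $\phi$ is Lipschitz. So \eqref{R} gives $\big|\phi-\alpha_p-|u_p^i|\big|\le C$ on all of $E_p$. Using the straight segment from $x$ to $y$ in $E_p$, we obtain the upper bound.

For the lower bound let $\tau=\mu(c+7)$. Exchanging $x$ with $y$ and changing the sign of $\ell_p^i$ if necessary, we may assume that $a\ge|b|$. We may also assume that $a>\tau$ and $a-b>6\mu$, since otherwise $a-b\le2\tau$. Put $t=\max\{b,\tau\}$.

Any path $\gamma$ from $x$ to $y$ has a point at which $\ell_p^i\circ W_p=t$. By Lemma \ref{escape}(a), $\gamma$ lies in no $(j+1)$-box. So Lemma \ref{escape} provides $x'\in\gamma\cap R_p$ with $\phi_{>j}(x')=0$ and $|\ell_p^i(W_p(x'))-t|\le6\mu$. By \eqref{R} we get $m(x,y)\le\alpha_p+t+C$, and also $\phi(x)\ge\alpha_p+a-C$.

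If $b\ge-\tau$, then $D_i(x,y)\ge\phi(x)-m(x,y)\ge a-b-2\tau-C$. If $b<-\tau$, then $t=\tau$ and $y\in R_p$, so $\phi(y)\ge\alpha_p+|b|-C$ and $D_i(x,y)\ge a+|b|-2\tau-C$.
\end{proof}

Let $\sigma:\R\to E_p$ be an affine line with $u_p^i(\sigma(t))=t$. By Lemma \ref{flat}, $f_i\circ\sigma$ is a $(1,C)$-quasi-geodesic in the tree $T_i$. So the segments $[f_i\sigma(-n),f_i\sigma(n)]$ converge to a geodesic line $\lambda^i_p$, which can be parametrised so that $d(f_i\sigma(t),\lambda_p^i(t))\le C$ for all $t$. With Lemma \ref{flat}, this proves (1) of the proposition.

Each point of $\lambda_p^i(\R)$ lies on all but finitely many of these segments. The set $Y_p=E_p\cap\{|W_p|\ge3c+1\}$ is path connected, so $f_i(Y_p)$ is convex and contains $\lambda_p^i(\R)$. To prove (2), it is therefore enough to show that $D_i(x,y)\ge1/2$ for $x\in Y_p$ and $y\in Y_{p'}$.

Neither $p$ nor $p'$ lies in any $Q_k$ or equals $\infty$, so their levels are odd and positive. Say $j(p')\le j(p)=j$. On $O_p$ we have $\rho_{p'}\ge50\eta s_p>s_p/c$. This follows from \eqref{O} if $j(p')=j$, and from \eqref{O} and \eqref{level} if $j(p')<j$. Since $h\ge\rho_{p'}(z)$ on $E_{p'}$, it follows that $y\notin R_p$.

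Thus any path from $x$ to $y$ has a point with $|W_p|=2c$, and lies in no $(j+1)$-box. By Lemma \ref{escape} it contains a point $x'$ with $c<|W_p(x')|<3c$ and $\phi_{>j}(x')=0$. As $j$ is odd, $g_j(x')=0$ too, whereas $g_j(x)\ge b_p(x)=1$. Hence
$$\phi(x')=\phi_{<j}(x')\le\phi_{<j}(x)+\tfrac12\le\phi(x)-\tfrac12,$$
and $D_i(x,y)\ge1/2$, as required.

\step{Step 6. The lower bound on distances.}
It remains to show that $d_X(x,y)\le C(D+1)$, where $D=D_1(x,y)+D_2(x,y)$. By Lemma \ref{flat},
\begin{equation}\label{proj}
|W_p(x)-W_p(y)|\le C(D+1)\qquad\text{for every }p.
\end{equation}
For $x=(z,h)\in X$ put $h_k=\max\{h,H_k(z)\}$ and $x_k=(z,h_k)$. These points lie in $X$ by Lemma \ref{scales}(c). We have $x_0\in E_\infty$, and $x_k=x$ for large $k$. For each $k$, the point $x$ lies in $R_p$ for at most one $p\in P_k$.

\begin{lemma}\label{descent}
If $x\in R_p$ with $p\in P_k$, then $x_k$ and $x_{k+1}$ are within $d_X$-distance $C$ of the points of $E_p$ with coordinates $0$ and $W_p(x)$, respectively. If there is no such $p$, then $d_X(x_k,x_{k+1})\le C$.
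\end{lemma}

\begin{proof}
We first show that the conclusion of the first sentence holds for any $p\in P_k$ satisfying
\begin{equation}\label{near}
\rho_p(z)\le2h_{k+1}\qquad\text{and}\qquad\max\{\rho_p(z),h_{k+1}\}\le\eta H_k(z).
\end{equation}
Here $h_k=H_k(z)$, and $|z-p|^2\le\eta H_k(p)H_k(z)/100$. By the Lipschitz bound, $H_k(z)$ and $H_k(p)$ are within a factor $2$ of each other. Also $\eta H_k(p)<100s_p\le H_k(p)$. So $x_k$ is at bounded distance from $(p,s_p)$, the point of $E_p$ with coordinate $0$.

The hyperbolic distance from $x_{k+1}$ to $E_p$ is
$$\log\Big(\frac{\rho_p(z)}{h_{k+1}}+\frac{h_{k+1}}{s_p}\Big)\le\log202.$$
Either $x_{k+1}=x$ or $h_{k+1}=H_{k+1}(z)\le\rho_p(z)$, so $|W_p(x_{k+1})-W_p(x)|\le1$ by \eqref{W}. This gives the conclusion for $p$.

If $x\in R_p$, then \eqref{O} gives $\rho_p(z)\le h_{k+1}\le s_p/c\le\eta H_k(z)$, so \eqref{near} holds. Suppose instead that $x$ lies in no $R_p$ with $p\in P_k$. If $h_{k+1}\ge\eta h_k$, then $x_k$ and $x_{k+1}$ are at bounded distance. Otherwise $H_{k+1}(z)\le h_{k+1}<\eta H_k(z)$, and by the definition of $H_{k+1}$ some $p\in P_k$ satisfies \eqref{near}. Then $d_X(x_k,x_{k+1})\le|W_p(x)|+C\le c+C$.
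\end{proof}

Let $\nu_k=\sum_i(g^i_{2k}+g^i_{2k+1})(x)$. For $p\in P_k$ we have $|W_p(x)|\le\mu(3\mu c+\nu_k)$, so Lemma \ref{descent} gives $d_X(x_k,x_{k+1})\le C(1+\nu_k)$. If $h\le H_{k+1}(z)$, then $h\le G_k(z)$, and by \eqref{cover} we have $a_k(x)=1$ for one of the two colours, so that $\nu_k\ge1$. If $h>H_k(z)$, then $x_k=x_{k+1}$. At most one $k$ falls under neither case. Hence for every $n\ge0$
\begin{equation}\label{down}
d_X(x_n,x)\le C\big(1+\phi^1_{\ge2n}(x)+\phi^2_{\ge2n}(x)\big).
\end{equation}

Let $n\ge0$ be least such that $x$ and $y$ lie in no common $2n$-box. It exists because $H_n\le\eta^n$. By \eqref{gain} and \eqref{down}, both $d_X(x,x_n)$ and $d_X(y,y_n)$ are at most $C(D+1)$. It remains to bound $d_X(x_n,y_n)$. If $n=0$, then $x_0,y_0\in E_\infty$ and we use \eqref{proj} with $p=\infty$.

Let $n=k+1$. Then $x$ and $y$ lie in a common $2k$-box, with centre $\zeta$ say. Both $x_k$ and $y_k$ are at bounded distance from $(\zeta,H_k(\zeta))$, so $d_X(x_k,y_k)\le C$.

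If $x$ and $y$ lie in the same $R_p$ with $p\in P_k$, then Lemma \ref{descent} gives $d_X(x_{k+1},y_{k+1})\le|W_p(x)-W_p(y)|+C$, and \eqref{proj} applies. Suppose that they do not. By Lemma \ref{descent}, either $d_X(x_k,x_{k+1})\le C$, or $x\in R_p$ and $y\notin R_p$ for some $p\in P_k$. In the second case
$$d_X(x_k,x_{k+1})\le|W_p(x)|+C\le|W_p(x)-W_p(y)|+c+C.$$
So $d_X(x_k,x_{k+1})\le C(D+1)$ by \eqref{proj}, and the same holds for $y$. Therefore $d_X(x_n,y_n)\le C(D+1)$, which completes the proof. \qed

\subsection*{Proof of Theorem \ref{sol}}
We combine the extension property of supports of top-dimensional cycles, exploited by Bestvina, Kleiner and Sageev \cite{BKS16}, with a counting argument based on amenability.

Let $K$ be the universal cover of a triangulated closed $\Sol$ manifold. Suppose that $f:K\to Y=T_1\times T_2\times T_3$ is a quasi-isometric embedding. Every metric tree is quasi-isometric to a simplicial one, so we may assume that the $T_i$ are simplicial and that $f$ sends vertices to vertices. Chains are cellular, with coefficients in $\Z/2$.

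\step{Step 1. A cycle in the product.}
For a simplex $\sigma$ of $K$, let $Y_\sigma$ be the smallest product of subtrees containing the images of its vertices. It is contractible and has boundedly many cells. So $f$ extends from the vertices to a chain map $f_\#$ with $f_\#\sigma$ supported in $Y_\sigma$.

Let $Y'=\bigcup_\sigma Y_\sigma$. As $f$ is a quasi-isometric embedding, a ball of given radius in $Y$ meets boundedly many $Y_\sigma$, and hence boundedly many cells of $Y'$. Let $[K]$ be the sum of all $3$-simplices of $K$. Then $Z=f_\#[K]$ is a well-defined locally finite $3$-cycle. Let $S$ be the set of cubes occurring in $Z$, with the metric given by the distance in $Y$ between centres.

Since $K$ is uniformly contractible, a coarse inverse $g:Y'\to K$ of $f$ induces a chain map $g_\#$, which sends each cell $e$ to a chain supported uniformly near $g(e)$. For the same reason, $g_\#f_\#$ is chain homotopic to the identity by a homotopy of bounded displacement. There are no $4$-chains in $K$ and $\partial[K]=0$, so $g_\#Z=[K]$. Thus $g(S)$ is coarsely dense in $K$.

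It follows that $S$ is uniformly locally finite and quasi-isometric to a lattice in $\Sol$, which is amenable. The F\o lner condition is a quasi-isometry invariant of uniformly locally finite spaces \cite{BW92}. So for every $r$ there are finite non-empty sets $A\subset S$ with $|N_r(A)\setminus A|/|A|$ arbitrarily small, where $N_r$ denotes the closed $r$-neighbourhood in $S$.

\step{Step 2. The cycle contains large Euclidean cubes.}
Choose a root in each $T_i$. Let $e_1\times e_2\times e_3\in S$, and let $v$ be the endpoint of $e_1$ farther from the root. As $\partial Z=0$, the face $\{v\}\times e_2\times e_3$ lies in another cube $e_1'\times e_2\times e_3$ of $S$, and $e_1'$ is necessarily a child of $e_1$. Choosing one such cube each time defines a map $\sigma_1:S\to S$. It moves each cube by $1$, and it is injective because an edge has only one parent. Define $\sigma_2$ and $\sigma_3$ in the same way.

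Call a cube of $S$ \emph{bad} if it lies outside $\sigma_i(S)$ for some $i$. For finite $A\subset S$, injectivity gives
$$|A\setminus\sigma_i(S)|\le|A\setminus\sigma_i(A)|=|\sigma_i(A)\setminus A|\le|N_1(A)\setminus A|.$$
Suppose that every cube of $S$ is within distance $r$ of a bad one, and let $C_r$ bound the size of $r$-balls in $S$. Applying the inequality to $N_r(A)$, we get $|A|\le3C_r|N_{r+1}(A)\setminus A|$ for all finite $A$. This contradicts Step 1.

So for each $n$ there is a cube of $S$ with no bad cube within distance $3n$. If a cube of $S$ is not bad, then replacing any one of its three edges by its parent gives another cube of $S$. Repeating this, we find that $S$ contains all the cubes of a product of three geodesic segments of length $n$.

\step{Step 3. The contradiction.}
Composing with $g$, and with a quasi-isometric embedding of $\Sol$ in $\matH^2\times\matH^2$ \cite[Section 9]{Cor08}, we obtain quasi-isometric embeddings $[0,n]^3\to\matH^2\times\matH^2$ with constants independent of $n$. Rescale by $1/n$ and take an ultralimit. The result is a bi-Lipschitz embedding of $[0,1]^3$ in a product of two metric trees. This is impossible, since compact subsets of such a product have topological dimension at most $2$. \qed

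\end{document}
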